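# The Eisenbud–Goto bound for simplicial toric surfaces and for simplicial toric varieties of large degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Eisenbud–Goto bound for every simplicial projective toric surface. In each higher dimension we prove it for all but finitely many simplicial projective toric varieties. No assumption is made on the singularities. We also show that in all dimensions the bound holds up to a factor $2\ln(\deg X)$.

## 1. Introduction

Let $\Bbbk$ be an algebraically closed field. A *simplicial projective toric variety* $X\subset\mathbb P^{d+c}$ is the toric variety, not necessarily normal, defined by a finite set of lattice points whose convex hull is a $d$-simplex. Write $R$ for its homogeneous coordinate ring, $N$ for its degree and $c\ge1$ for its codimension. The Eisenbud–Goto bound [EG] is

$$\operatorname{reg}R\le N-c.\tag{EG}$$

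It fails for general projective varieties [MP], even for surfaces [HK]. For toric varieties it is open; see [CH] for a recent account.

**Previous results.** The bound holds for curves [GLP], for Cohen–Macaulay rings [EG], and for toric varieties of codimension two [PS]. For simplicial toric varieties it is known when $X$ is smooth [HH], when $R$ is seminormal [N1], and in some further special cases [HS, N2, BEN].

García-Marco, Gimenez and González-Sánchez [GGG] recently proved (EG) when $X$ has exactly one singular point and $d\ge3$. They pose the case of simplicial toric surfaces as a problem, with partial results in [G]. With no hypothesis on $X$, the best bounds we know of are those of Hoa and Stückrad [HS], of size about $(d+1)(N-c)$ and $cN$.

**New results.**

**Theorem A.** *Every simplicial projective toric surface satisfies (EG).*

**Theorem B.** *For every $d$ there is $N_0(d)$ such that every simplicial projective toric variety of dimension $d$ and degree $N\ge N_0(d)$ satisfies (EG). In particular, there are at most finitely many exceptions in each dimension.*

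**Theorem C.** *Every simplicial projective toric variety satisfies $\operatorname{reg}R\le 2(N-c)\ln N$.*

Theorem A solves the problem posed in [GGG], and in particular removes the hypothesis $d\ge3$ from their main theorem. Theorem B removes their hypothesis on the singularities, apart from finitely many varieties in each dimension. Both are sharp, since hypersurfaces give equality. We do not compute $N_0(d)$, and we do not settle the remaining cases with $d\ge3$.

There is a consequence for sumsets. Suppose $E\subset\mathbb Z^d$ is finite, $E-E$ generates $\mathbb Z^d$, and the convex hull of $E$ is a simplex of normalized volume $N$. The Hilbert function of $R$ is $s\mapsto|sE|$, and it is polynomial for $s\ge\operatorname{reg}R$. So if $d=2$ or $N\ge N_0(d)$, then $|sE|$ is polynomial for $s\ge N-|E|+d+1$. The thresholds in [CG, GSW] have leading term $(d+1)N$.

As in [HS, N1, N2], we bound $N-c$ from below by counting classes in a group of order $N$. Nitsche [N2] exchanged pieces of two factorizations to treat monomial curves. We combine such exchanges with a rearrangement lemma for Theorem A, and with the geometry of numbers for Theorem B.

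## 2. Words, gaps and witnesses

In barycentric coordinates the vertices of the simplex are the unit vectors $e_0,\dots,e_d$. The other $c$ points form a set $\mathcal A\subset[0,1)^{d+1}$ of rational vectors with coordinate sum $1$. We call them *letters*.

Let $B$ be the semigroup generated by the $e_i$ and the letters, so that $R=\Bbbk[B]$. Put $\Lambda=\mathbb ZB$ and $G=\Lambda/\mathbb Z^{d+1}$. Over $S=\Bbbk[\mathbb N^{d+1}]=\Bbbk[x_0,\dots,x_d]$, the ring $R$ is a direct sum of shifted monomial ideals indexed by $G$. Hence $N=|G|$, and $\operatorname{reg}R$ can be computed over $S$ [HS, Prop. 2.2]. Since $\Lambda\subset\frac1N\mathbb Z^{d+1}$, only finitely many $\mathcal A$ have given $d$ and $N$.

For vectors, $|p|$ is the coordinate sum and $p\wedge q$ is the coordinatewise minimum. The relations $p\le q$ and $p<q$ are required in *every* coordinate. For $p\in\Lambda$, the number $|p|$ is an integer, $[p]$ is the class of $p$ in $G$, and $p\equiv q$ means $[p]=[q]$.

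A *word* is a multiset $n\in\mathbb N^{\mathcal A}$ of letters. It has *value* $An=\sum n_aa$, *length* $|n|=|An|$ and *class* $[n]=[An]$. We write $ta$ both for the word made of $t$ copies of $a$ and for its value.

- A word is *pure* if it involves only one letter.
- A word $n$ is *minimal* if no word $n'$ of the same class has $An'\le An$ and $An'\ne An$. Subwords of minimal words are minimal.
- A *gap* is an element of $G$ that is neither $0$ nor the class of a letter.

The number of gaps is
$$\delta=N-c-1,$$
so (EG) says that $\operatorname{reg}R\le\delta+1$.

**Lemma 1.** *Let $n$ be a minimal word of length $m$.*

*(a) The class of each subword of length at least $2$ is a gap. No nonempty subword has class $0$.*

*(b) Distinct subwords $x,x'$ with $|x-x\wedge x'|\le1$ have distinct classes.*

*(c) If $n$ involves at least $k$ different letters, then $\delta\ge k(m-k)$. In particular $\delta\ge m-1$. If $n$ is not pure, then $\delta\ge2m-3$.*

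*Proof.* A vector in $[0,1)^{d+1}$ is at most every nonnegative vector in its class. This gives (a). For (b), cancel $x\wedge x'$ and apply (a).

For (c), set aside one copy each of $k$ different letters $b_1,\dots,b_k$. Order the remaining letters, and let $x_1,\dots,x_{m-k}$ be the nonempty initial segments. By (a) and (b), the words $x_i+b_j$ give $k(m-k)$ distinct gaps. When $k=2$, the word $n$ itself gives one more. ∎

For $u\in B$, let $\mathcal F(u)$ be the set of words $n$ with $[n]=[u]$ and $An\le u$. The *tight set* of such a word is $P(n)=\{z:(An)_z=u_z\}$. A *witness* for a coordinate $\ell$ is a minimal word $n\in\mathcal F(u)$ such that $\ell\in P(n)$ and no word in $\mathcal F(u)$ has tight set properly contained in $P(n)$.

**Lemma 2.** *There is $u\in B$ with $|u|\ge\operatorname{reg}R$ such that every coordinate has a witness. If (EG) fails, one can take $|u|\ge\delta+3$.*

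*Proof.* Let $\Delta_u=\{F\subset\{0,\dots,d\}:u-\sum_{z\in F}e_z\in B\}$. Then $\operatorname{Tor}^S_j(R,\Bbbk)_u=\tilde H_{j-1}(\Delta_u;\Bbbk)$ [MS, Thm. 1.34]. Choose $u,j$ with this group nonzero and $|u|-j=\operatorname{reg}R$.

The facets of $\Delta_u$ are the complements of the inclusion-minimal tight sets. Since $\Delta_u$ is not a cone, each $\ell$ lies in an inclusion-minimal tight set $P(n)$. Replacing $n$ by a minimal word of the same class and of value at most $An$ gives a witness.

If $j=0$, then $u$ is the value of a minimal word, so $|u|\le\delta+1$. Hence failure of (EG) forces $j\ge1$ and $|u|\ge\delta+3$. ∎

**Proof of Theorem C.** For each $\ell$ choose a letter $a^\ell$ with the largest $\ell$-th coordinate, and put $\beta=\sum_\ell a^\ell_\ell$. Witnesses have length at most $N-c$, so $u_\ell\le(N-c)a^\ell_\ell$. It remains to show that $\beta\le2\ln N$.

The matrix with columns $a^0,\dots,a^d$ is the transition matrix of a Markov chain. Its diagonal entries are less than $1$, so each recurrent class has at least two states. From each recurrent class, delete one state with the smallest diagonal entry. The remaining principal submatrix $M$ has trace at least $\beta/2$ and spectral radius less than $1$. Therefore
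$$0<\det(1-M)=\exp\Big(-\sum_{k\ge1}\tfrac1k\operatorname{tr}M^k\Big)\le e^{-\beta/2}.$$
This is also the determinant of $d+1$ vectors of $\Lambda$, namely $e_\ell-a^\ell$ for the kept states and $e_\ell$ for the deleted ones. Since $\Lambda$ has covolume $1/N$, the determinant is at least $1/N$. ∎

## 3. Surfaces: proof of Theorem A

We use a form of the one-dimensional Steinitz rearrangement argument.

**Lemma 3.** *Fix two coordinates $i,j$, numbers $V_i>0$ and $V_j\ge0$, and bounded open intervals $I_i,I_j$ of length at least $1$. Call $\lambda\in\mathbb R$ a* time *for a vector $q$ if*
$$\lambda V_i-q_i\in I_i\quad\text{and}\quad\lambda V_j-q_j\in I_j.$$
*If $0$ and $An$ both have times, then the word $n$ can be ordered so that its successive partial sums have times $\lambda_0\le\lambda_1\le\dots\le\lambda_{|n|}$.*

*Proof.* A vector $q$ has a time if and only if $\psi(q)=V_jq_i-V_iq_j$ lies in the open interval $J=V_iI_j-V_jI_i$. This interval has length at least $V_i+V_j$. A letter that increases $\psi$ does so by less than $V_j$, and one that decreases $\psi$ does so by less than $V_i$.

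So while letters of both kinds remain, one of them keeps $\psi$ in $J$. After that, $\psi$ moves monotonically to $\psi(An)\in J$.

The times of each partial sum form an interval whose endpoints are nondecreasing along the word. Take the midpoints. ∎

### Reduction to a count of gaps

Let $d=2$. A general hyperplane section $Y$ of $X$ is an integral nondegenerate curve of degree $N$ in $\mathbb P^{c+1}$. By [GLP], its ideal sheaf $\mathcal I_Y$ in $\mathbb P^{c+1}$ is $(N-c+1)$-regular.

The sequence $0\to\mathcal I_X(-1)\to\mathcal I_X\to\mathcal I_Y\to0$ then shows that $H^i(\mathcal I_X(t))\to H^i(\mathcal I_X(t+1))$ is injective for $i\ge2$ and $t\ge N-c+1-i$. By Serre vanishing these groups are zero.

It remains to show that
$$\bigoplus_tH^1(\mathcal I_X(t))=H^1_{\mathfrak m}(R)=(R_{x_0}\cap R_{x_1}\cap R_{x_2})/R$$
vanishes in degrees greater than $\delta$. If this module is nonzero, a monomial of top degree gives $h\in\Lambda\setminus B$ with $h+e_\ell\in B$ for $\ell=0,1,2$. In particular $h\ge0$. Put $U=h+(1,1,1)$ and $g=[h]$. We must prove that
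$$\delta\ge|U|-3.$$

Since $h\notin B$,
$$\text{no word of class $g$ has value }<U.\tag{1}$$

Choose minimal words $n^\ell$ of class $g$ with values $b^\ell\le h+e_\ell$. Put $m_\ell=|n^\ell|$ and $s^\ell=U-b^\ell\in\mathbb N^3$. Then $s^\ell_z\ge1$ for $z\ne\ell$, and $s_\ell^\ell=0$ by (1). Since $b^\ell_\ell=U_\ell\ge1$, we have $m_\ell\ge2$, so $g$ is a gap. Every nonnegative vector of class $g$ therefore has coordinate sum at least $1$.

Suppose, for a contradiction, that $\delta\le|U|-4$. If $n^\ell$ is not pure, Lemma 1(c) gives $2m_\ell\le|U|-1$. So if $\{i,j,k\}=\{0,1,2\}$ and neither $n^i$ nor $n^j$ is pure, then $m_i+m_j\le|U|-1$. This says
$$U_k\ge1+b^i_j+b^i_k+b^j_i+b^j_k.\tag{2}$$

Up to renumbering there are three cases. In each we find at least $|U|-3$ gaps.

### Case 1: $n^0$ and $n^1$ are pure

For $i=0,1$, the subwords of $n^i$ have values $\mu b^i$ with $0\le\mu\le1$. Suppose two nonempty subwords satisfy $\mu b^0\equiv\mu'b^1$, say with $\mu\le\mu'$. If $\mu<1$, then $\mu b^0+(1-\mu')b^1<U$, contrary to (1). So the only shared nonzero class is $g$, and the two words give $m_0+m_1-3$ gaps.

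Put $\beta=\max(b^0_2,b^1_2)$ and $\pi=U_2-\beta$, a positive integer. We have
$$|U|-m_0-m_1=\pi-|b^0\wedge b^1|\le\pi-1,$$
so $\pi-1$ further gaps suffice.

Apply Lemma 3 to $n^2$, with $V_z=U_z$ and $I_z=(0,s^2_z)$ for $z=0,1$. Small positive numbers are times for $0$, and numbers just below $1$ are times for $b^2$. All times of partial sums lie in $(0,1)$.

For a partial sum $q$ with chosen time $\lambda$, call $q_2-\lambda\beta$ its *level*. Suppose the level lies in $(0,\pi)$ and $q\equiv\mu b^i$ for a subword of $n^0$ or $n^1$.

- If $\mu\le\lambda$, then $\mu b^i+(b^2-q)<U$.
- If $\mu\ge\lambda$, then $q+(1-\mu)b^i<U$.

In coordinates $0$ and $1$ these inequalities follow from $q_z<\lambda U_z<q_z+s_z^2$. In coordinate $2$ they follow from the level condition. Both contradict (1).

The level starts at most $0$, ends at least $\pi$, and rises by less than $1$ at each step. So it visits $[k,k+1)$ for each $k=1,\dots,\pi-1$. These partial sums have $q_2\ge1$, hence length at least $2$. By Lemma 1 they give $\pi-1$ distinct new gaps.

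### Case 2: only $n^0$ is pure

We may assume that $\pi:=s^0_1\ge s^0_2$. The word $n^0$ gives $m_0-1$ gaps, and $|U|=m_0+s^0_1+s^0_2$. So $2(\pi-1)$ further gaps suffice.

The vector $(b^2_0,b^2_1,b^1_2)$ is nonnegative of class $g$, so (2) gives $s^1_0\ge2$. Inequality (2) also gives $U_0\ge1+b^1_2$, whence
$$b^0_2<U_2=b^1_2+s^1_2\le s^1_2U_0.\tag{3}$$

Suppose the value $p$ of a subword of $n^1$ satisfies
$$-s^0<\lambda b^0-p<s^1\tag{4}$$
for some real $\lambda$. Then $p$ is not congruent to any subword value $\mu b^0$ of $n^0$. Indeed, $\mu\ge\lambda$ would give $p+(1-\mu)b^0<U$, and $\mu\le\lambda$ would give $\mu b^0+(b^1-p)<U$.

Write $n^1=n'+a+a'$ with letters $a\ne a'$. Apply Lemma 3 to $n'$ in the coordinates $z=0,2$, with
$$V_z=b^0_z,\qquad I_z=\big(\max(a_z,a'_z)-s^0_z,\ \min(a_z,a'_z)+s^1_z\big).$$
Both intervals have length greater than $1$, since $s^0_z+s^1_z\ge2$. By $s^1_0\ge2$ and (3), the number $1/U_0$ is a time for $0$. The number $1-1/U_0$ is a time for $An'$, because $(1-1/U_0)b^0_z-(An')_z$ is the reflection of $b_z^0/U_0$ in the midpoint of $I_z$. The condition in coordinate $0$ puts all times of partial sums in $(0,1)$.

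Now define the level of a partial sum $q$ of $n'$, with chosen time $\lambda$, to be $q_1-\lambda b^0_1$. It starts at most $0$, ends above $\pi-2$, and rises by less than $1$ at each step. So at least $\pi-1$ nonzero partial sums have level in $(0,\pi-1]$.

For each of these, both $p=q+a$ and $p=q+a'$ satisfy (4). By Lemma 1(a) and (b), they give $2(\pi-1)$ distinct new gaps.

### Case 3: no $n^\ell$ is pure

Let $\{i,j,k\}=\{0,1,2\}$, and let $p$ be a subword value of $n^j$ with
$$b^i_j<p_j<U_j-b^i_j.$$
We claim that $p$ is not congruent to any subword value $q$ of $n^i$.

Otherwise $q+(b^j-p)$ and $p+(b^i-q)$ are values of words of class $g$. Both have $j$-th coordinate less than $U_j$. By (2), both have $k$-th coordinate less than $U_k$. Their $i$-th coordinates add up to $U_i+b^j_i<2U_i$. So one of them contradicts (1), which proves the claim.

We may assume that $b^1_2\le b^2_1$. Put $\beta_1=b^0_1$ and $\beta_2=\max(b^0_2,b^1_2)$, and note that $U_j-\beta_j$ is an integer for $j=1,2$. Order $n^j$ arbitrarily. For each integer $t$ with $\beta_j<t<U_j-\beta_j$, some partial sum has $j$-th coordinate in $[t,t+1)$. This gives at least $U_j-2\beta_j-1$ gaps.

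By the claim, these two families are disjoint from each other and from the $2m_0-3$ gaps given by $n^0$. Hence
$$\delta\ge2m_0-3+\sum_{j=1}^2(U_j-2\beta_j-1)=|U|+U_0-5-2\max(b^1_2-b^0_2,0).$$

Let $f=\lfloor b^1_2\rfloor$. The integer $b^1_2-b^0_2$ is at most $f$. The vector $(b^2_0,b^2_1-f,b^1_2-f)$ is nonnegative of class $g$, so (2) gives $U_0\ge2+2f$. Thus $\delta\ge|U|-3$. This proves Theorem A. ∎

## 4. Large degree: proof of Theorem B

Suppose there is a sequence of counterexamples of fixed dimension with $N\to\infty$. We pass to subsequences freely, so that bounded quantities converge and bounded integers are constant. All statements are for large $N$. The notation $f\gg f'$ means that $f/f'$ is bounded below by a positive constant.

If all letters vanish in some coordinate, deleting that coordinate preserves $N$, $c$ and the regularity. So we may assume there is no such coordinate. By [GLP] and Theorem A, we then have $d\ge3$. Fix $u$ and witnesses $n^0,\dots,n^d$ as in Lemma 2, with $|u|\ge\delta+3$.

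Steps 1–4 show that some witness is pure of length $N-o(N)$. Step 5 excludes this by an exact count.

### Two sources of gaps

For each pair of coordinates, the classes whose other coordinates are all integers form an *edge subgroup* of $G$. These subgroups are proper, and the subgroups of two different pairs meet trivially. Let $H$ be the largest. The others then have order at most $\sqrt N$.

If letters $a,b$ satisfy $a+b\equiv0$, then $a+b$ is a $0/1$ vector of sum $2$, so $[a]$ lies in an edge subgroup. This proves:

**(G1)** *Every set $Y=-Y\subset G\setminus H$ contains at least $|Y|/2-o(N)$ gaps. In particular, $\delta\ge N/4-o(N)$.*

For disjoint sets $I,J$ of coordinates, put
$$\varphi(p)=\Big(\sum_{z\in I}p_z,\ \sum_{z\in J}p_z\Big)\in(\mathbb R/\mathbb Z)^2.$$
Let $\Omega$ be the image in this torus of the open triangle $\{\xi_1<1,\ \xi_2<1,\ \xi_1+\xi_2>1\}$. If $\varphi(p)\in\Omega$, then $[p]$ is a gap.

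**(G2)** *Let $p,q\in\Lambda$ vary along the sequence, and suppose $\varphi(p)$ converges to a point of $\Omega$. For fixed $\eta>0$, the class $[p+tq]$ is a gap for $\gg N$ integers $t\in[0,\eta N]$.*

To see this, cut the torus into a fixed number of small squares. One square contains $\varphi(tq)$ for $\gg N$ integers $t\in[0,\eta N]$. Subtracting the least of them gives $\gg N$ integers $t$ with $\varphi(tq)$ close to $0$.

### Step 1. A small linear form

Call a coordinate $\ell$ *large* if $u_\ell\gg N$. The other coordinates have $u_\ell=o(N)$. Large coordinates exist by (G1). Their witnesses have length $\gg N$, so by Lemma 1(c) they involve boundedly many letters.

Label these letters consistently along the sequence. Let $w_a$ be the largest multiplicity of $a$ in the witnesses of large coordinates, so that $w_aa\le u$. Put $C=\{a:w_a\to\infty\}$ and $k=|C|$. For large $\ell$, let $y^\ell$ be the part of $n^\ell$ supported on $C$. Then $|n^\ell-y^\ell|\le K$ for a constant $K$.

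Some $a^*\in C$ has $w_{a^*}\gg N$. By Lemma 1(a), the class $[a^*]$ has order $\gg N$.

Let
$$L=\{v\in\mathbb Z^C:Av\in\mathbb Z^{d+1}\},\qquad G'=\mathbb Z^C/L\subset G,\qquad N'=|G'|.$$
The dual lattice $L^*$ has covolume $1/N'$. It contains the set $\Phi$ of linear forms $v\mapsto v_a$ and $v\mapsto(Av)_z$.

We claim that there is a nonzero $\alpha=(\alpha_a)\in L^*$ with
$$|\alpha_a|\,w_a=O(1)\quad\text{for all }a\in C.\tag{5}$$

*Case (i): some coordinate $z$ has $u_z$ bounded and does not vanish on all of $C$.* Take $\alpha_a=a_z$. Note that $\alpha\ge0$ in this case.

*Case (ii): all letters of $C$ vanish in every coordinate where $u_z$ is bounded.* Then for fixed $\epsilon>0$ and every large coordinate $\ell$,
$$\text{no }x\in\mathbb N^C\text{ has }[x]=[y^\ell]\text{ and }Ax\le(1-\epsilon)u.\tag{6}$$
Indeed, the word $x+n^\ell-y^\ell$ would lie in $\mathcal F(u)$. Its value would agree with $An^\ell$ where $u_z$ is bounded, and it would be tight nowhere else. Its tight set would then be properly contained in $P(n^\ell)$.

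By (6), the box $\prod_{a\in C}[0,w_a/(2k)]$ misses the coset $y^\ell+L$. Khinchin's flatness theorem [Ba, §VII.8] says that a convex body in $\mathbb R^k$ missing a translate of $L$ has width $O_k(1)$ with respect to some nonzero element of $L^*$. This gives (5).

By (5), $\alpha_a\to0$ for all $a\in C$. The form $\alpha$ induces a character $\chi:G'\to\mathbb R/\mathbb Z$. If $\alpha_{a^*}=0$, then $\chi$ is trivial on a subgroup of bounded index. All $\alpha_a$ would then have bounded denominators, forcing $\alpha=0$. Hence $|\alpha_{a^*}|\ge1/N$, and so
$$|\alpha_{a^*}|\,w_{a^*}\gg1.\tag{7}$$

### Step 2. The form controls the large coordinates

**Claim.** *If $\ell$ is large and $x\in\mathbb R^C_{\ge0}$ satisfies $Ax\le u$ and $\alpha(x)=\alpha(y^\ell)$, then $(Ax)_\ell=u_\ell-o(N)$.*

We use a sign-compatible decomposition, as in the proximity theorem of [CGST]. Put $\xi=x-y^\ell$. We may assume that $\xi\ne0$, so $k\ge2$.

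Consider the pointed cone of those $v\in\ker\alpha$ for which each $\phi(v)$, $\phi\in\Phi$, is zero or has the sign of $\phi(\xi)$. It contains $\xi$. Each extreme ray lies on a line cut out by independent forms $\alpha,\phi_1,\dots,\phi_{k-2}$ with $\phi_i\in\Phi$. That line is spanned by the vector $v$ defined by
$$\phi(v)=N'\det(\phi,\alpha,\phi_1,\dots,\phi_{k-2})\quad\text{for all linear forms }\phi.$$
The right side is an integer for $\phi\in L^*$, so $v\in L$. The entries of $v$ are $o(N)$, because $\alpha\to0$ and the $\phi_i$ have coefficients in $[0,1]$.

By Carathéodory's theorem, $\xi=\sum t_iv^i$ with at most $k$ terms. Here $t_i\ge0$, and each $v^i$ lies in the cone, belongs to $L$, and has size $o(N)$.

Suppose $t_i>K+1$. Sign compatibility gives $n^\ell+v^i\ge0$. If $(Av^i)_z>0$, then $(Av^i)_z\ge1$ and
$$(Av^i)_z+K<t_i(Av^i)_z\le(A\xi)_z\le u_z-(An^\ell)_z+K.$$
So $n^\ell+v^i\in\mathcal F(u)$, and its tight set is contained in $P(n^\ell)$. Since $n^\ell$ is a witness, the two tight sets are equal. Thus $(Av^i)_\ell=0$.

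The terms with $t_i\le K+1$ contribute $o(N)$ to $(A\xi)_\ell$. This proves the claim.

Taking $x=0$ shows that $\alpha(y^\ell)\ne0$ for every large $\ell$.

### Step 3. All $\alpha(y^\ell)$ have the same sign

Suppose both signs occur. Then we are in Case (ii). Among the $y^\ell$, let $y^+$ maximize $\alpha$ and let $y^-$ minimize it. Each $\alpha(y^\ell)$ equals $\alpha(\theta y^+)$ or $\alpha(\theta y^-)$ for some $\theta\in[0,1]$. Step 2 therefore gives
$$\delta\le|u|\le|y^+|+|y^-|-|Ay^+\wedge Ay^-|+o(N).\tag{8}$$

The limit $\omega=\lim(\alpha(y^+)-\alpha(y^-))$ is finite by (5). It is also positive. Otherwise, by (7), one of $\alpha(y^\pm)$ would equal $\alpha(x)$ for $x=\theta w_{a^*}a^*$ with $0<\theta\to0$. Since $Ax\le\theta u$, this contradicts Step 2.

Call a subword $x$ of $y^\pm$ *balanced* if $x=\lambda y^\pm+O(1)$, where $\lambda=|x|/|y^\pm|$ and the implied constant is fixed and large enough. Suppose balanced subwords $x\le y^+$ and $x'\le y^-$, with parameters $\lambda$ and $\lambda'$, have the same class.

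The value of $y^+-x+x'$ is at most $(1-\lambda+\lambda')u+O(1)$, and it vanishes where $u_z$ is bounded. So (6) gives $\lambda'\ge\lambda-o(1)$. By symmetry $\lambda'=\lambda+o(1)$. Hence, uniformly in $x$ and $x'$,
$$\alpha(x-x')=\lambda\omega+o(1)=\lambda'\omega+o(1),\quad\text{and this number is an integer.}\tag{9}$$
So $\lambda$ lies within $o(1)$ of a fixed finite set, and only $o(N)$ lengths $|x|$ can occur.

If a letter has multiplicity $m$ in a word, place its $j$-th copy at position $j/m$. Ordering by position makes all initial segments proportional to the word up to $O(1)$. With this ordering, the construction in Lemma 1(c) gives $|y^\pm|-O(1)$ balanced subwords of $y^\pm$ whose classes are distinct gaps. If $y^\pm$ is not pure, it gives $2|y^\pm|-O(1)$ of them.

There are at most two of these subwords of each length, so the two families share only $o(N)$ classes. Comparing with (8), we conclude:

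- $y^+=sa$ and $y^-=s'a'$ are pure, with $s,s'\gg N$;
- the limits $\gamma=\lim a$ and $\gamma'=\lim a'$ have disjoint supports;
- all but $o(N)$ gaps lie in $\Gamma=\{[ta]:0\le t\le s\}\cup\{[ta']:0\le t\le s'\}$.

The numbers $i=N'\alpha_a$ and $i'=-N'\alpha_{a'}$ are bounded positive integers. The kernel of $\chi$ has order at most $i$, and it contains $[i'a+ia']$. So $pa+qa'\in\mathbb Z^{d+1}$ for some constant positive integers $p,q$. A convergent sequence of integer vectors is eventually constant, so
$$pa+qa'=p\gamma+q\gamma'.\tag{10}$$

If $\gamma$ and $\gamma'$ are both unit vectors, then (10) puts $\Gamma$ inside an edge subgroup. That subgroup has order $\gg N$, so it is $H$. This contradicts (G1).

By symmetry, we may now assume that the support of $\gamma$ splits into two nonempty sets $I$ and $J$. Then $\varphi(a)\to(\kappa,1-\kappa)$ with $0<\kappa<1$.

Put $\theta=\sum_{z\in I\cup J}a'_z$, which tends to $0$. If $\theta=0$, then (10) gives $a=\gamma$ and $pa\equiv0$, contrary to Lemma 1(a). So $\theta\ge1/N$.

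Fix a small $\eta>0$ and let $t_0=\lceil\eta/\theta\rceil$. Then $\varphi(a+t_0a')$ converges to a point of $\Omega$. By (G2), the class $[a+ta']$ is a gap for $\gg N$ integers $t$ with $1\le t\le3\eta N<s'$. These classes are distinct. We check that none of them lies in $\Gamma$ when $\eta$ is small.

- Suppose $a+ta'\equiv t_1a$ with $1\le t_1\le s$. Apply (9) to $x=(t_1-1)a$ and $x'=ta'$. The positive integer $\alpha(x-x')$ would equal $\omega t/s'+o(1)<1$.
- Suppose $a+ta'\equiv t_1a'$ with $0\le t_1\le s'$. Lemma 1(a) excludes $t_1>t$. So the word $a+(t-t_1)a'$ lies in $L$. Its $\alpha$-value is an integer of absolute value less than $1$, so $t-t_1=i/i'$ is bounded. But then $0=\varphi(a+(t-t_1)a')\to(\kappa,1-\kappa)$, which is false.

We have found $\gg N$ gaps outside $\Gamma$, a contradiction.

### Step 4. A pure witness of length $N-o(N)$

Choose a large $\ell$ with $|\alpha(y^\ell)|$ maximal. Steps 2 and 3 give $\delta\le|u|\le|n^\ell|+o(N)$. By Lemma 1(c), the word $n^\ell=sa$ is pure, and all but $o(N)$ gaps have the form $[ta]$ with $0\le t\le s$.

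Two proper subgroups cover at most $3N/4$ elements of $G$. So (G1), applied to the complement of $H\cup\langle[a]\rangle$, shows that $[a]$ generates $G$. Hence every coordinate of $a$ is nonzero, and so is at least $1/N$.

Put $T=N-s\ge1$, and suppose that $T\gg N$. Let $a_i\le a_j$ be the two smallest coordinates of $a$. Since $d\ge3$, we have $a_j\le1/3$. Fix a small $\eta>0$ and choose $t_0$ as follows.

- If $a_i/a_j\gg1$, take $t_0=\lceil\eta/a_j\rceil$.
- If $a_i/a_j\to0$, take the first integer $t_0\ge\eta/a_i$ for which $t_0a_j$ has fractional part in $[1/3,2/3]$. Then $t_0a_i\to\eta$.

In both cases $t_0\le2\eta N$, and the fractional parts of $t_0a_i$ and $t_0a_j$ have positive limits with sum less than $1$. So with $I=\{i\}$ and $J=\{j\}$, the point $\varphi(-t_0a)$ converges to a point of $\Omega$.

By (G2), the class $[-ta]$ is a gap for $\gg N$ integers $t$ with $1\le t\le3\eta N<T$. None of these classes is $[t'a]$ with $0\le t'\le s$, a contradiction. Therefore
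$$\varepsilon:=T/N\to0.$$

### Step 5. The exact count

By Lemma 1(a), each letter $b\ne a$ satisfies $b\equiv-t_ba$ with $1\le t_b<T$. Let $\mathcal T$ be the set of these integers $t_b$, and put $\delta'=T-1-|\mathcal T|$. Then $\delta=s-1+\delta'$.

The set $\mathcal T$ is nonempty. Otherwise every witness equals $sa$, and $|u|=s\le\delta+1$.

**Each letter $b\ne a$ has a coordinate greater than $1-\varepsilon$.** Choose $z$ maximizing $b_z/a_z$, and put $p=Nb_z$ and $q=Na_z$. Then $p>q$ and $qb\le pa$. Since $b_z+t_ba_z$ is an integer, $N$ divides $p+t_bq$, so $qb\equiv pa$. Minimality of $sa$ forces $p>s$, that is, $b_z>1-\varepsilon$.

We call $z$ the *dominant* coordinate of $b$. All other coordinates of $b$ are less than $\varepsilon$.

**The shape of the witnesses.** Write any of the witnesses $n^0,\dots,n^d$ as $fa+y$, where $y$ does not involve $a$. Put $\tau(y)=\sum y_bt_b$.

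If $y=0$, then $f=s$. If $y\ne0$, Lemma 1(a) gives $f<t_b$ for every letter $b$ of $y$. In this case we claim that
$$\tau(y)=T+f<2T.\tag{11}$$

The numbers $\tau(y)$ and $T+f$ are congruent modulo $N$, so it suffices to exclude $\tau(y)\ge N$. If $\tau(y)\ge N$, then $y$ contains $M=\lfloor N/(2T)\rfloor$ disjoint subwords $y'$ with $T\le\tau(y')<2T$. By averaging, one of them has $\sum_z(Ay')_z/u_z\le(d+1)/M$. The word $y'+(\tau(y')-T)a$ has class $[u]$ and value at most
$$\Big(\frac{d+1}{M}+\frac Ts\Big)u<u.$$
Its tight set is empty, which contradicts the definition of a witness. This proves (11). In all cases $f\le s$.

**A bound for $|u|$.** Let $b^*$ be the letter with the least value $t^*=t_{b^*}$, and let $z^*$ be its dominant coordinate. For $b\ne a$ and $z\ne z^*$ we have
$$b_z<2\varepsilon t_b.$$
This is clear unless $z$ is dominant for $b$. In that case, $t^*b\equiv t_bb^*$ shows that $t^*(1-b_z)+t_bb^*_z$ is a positive integer. It is less than $2\varepsilon t_b$, so $b_z<1<2\varepsilon t_b$.

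Apply this to the witness for a coordinate $z\ne z^*$. By (11), the integer $u_z-sa_z$ is at most $\lfloor4\varepsilon T\rfloor$.

Now let $fa+y$ be the witness for $z^*$, and put $r=\max(|y|,1)$. Letters have coordinates less than $1$, so the integer $u_{z^*}-sa_{z^*}$ is at most $r-1$. Summing over all coordinates and using $|u|\ge\delta+3$, we get
$$\delta'\le r-3+d\lfloor4\varepsilon T\rfloor.\tag{12}$$

By (11) and $f<t_b$, every proper subword of $y$ has $\tau<T$. In particular $(r-1)t^*<T$. The proper initial segments of $y$ of length at least $2$ have distinct $\tau$-values outside $\mathcal T$, so $\delta'\ge r-2$.

Hence (12) forces $4\varepsilon T\ge1$, so $T\to\infty$. Inequality (12) then gives
$$|\mathcal T|+r\ge T-o(T).\tag{13}$$

**Conclusion.** Let $\|\cdot\|$ denote the sup-norm distance to $\mathbb Z^{d+1}$. Every $t\in\mathcal T$ satisfies $\|ta\|<\varepsilon$.

*Suppose $\|a\|\ge3\varepsilon$.* Then $1\notin\mathcal T$, and $\mathcal T$ contains no pair $t,t+1$ and no pair $t,2t+1$. So $|\mathcal T|\le T/2$ and $r\le T/2+1$. By (13), both equal $T/2+o(T)$.

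It follows that all but $o(T)$ letters of $y$, counted with multiplicity, have $t_b=2$. By Lemma 1(a), the set $\mathcal T$ then contains only $o(T)$ even numbers. So it contains all but $o(T)$ of the odd numbers below $T$. It therefore contains a pair $t,2t+1$, a contradiction.

*Suppose $\|a\|<3\varepsilon$.* Fix two coordinates in which $a$ is less than $3\varepsilon$. For each $t=t_b\in\mathcal T$, one of these two coordinates, say $z$, is not dominant for $b$. Then
$$\nu-\varepsilon<ta_z\le\nu$$
for the positive integer $\nu=ta_z+b_z$. In particular $t^*>(1-\varepsilon)/(3\varepsilon)$, so $r=o(T)$.

For each of the two coordinates there are at most $2Ta_z$ possible values of $\nu$. Each value allows at most $\varepsilon/a_z+1$ values of $t$. Hence $|\mathcal T|\le16\varepsilon T=o(T)$, which contradicts (13).

So no such sequence of counterexamples exists, and Theorem B follows. ∎
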